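\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage{times}
\newtheorem{The}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Ex}{Example}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{{\cal D}}
\newcommand{\Dw}{\widetilde{\cal D}}
\newcommand{\T}{{\cal T}}
\newcommand{\M}{{\cal M}}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}
\begin{document}
\begin{center}
{\LARGE {\bf Local Fractional Differential Equations:\\[2mm] the Solvability Problem}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
We determine the functions $g$ for which the Kolwankar--Gangal equation $\D^qf=g$ has a continuous solution. For a constant non-integer order they are exactly the functions which vanish off a locally finite set. We give necessary and sufficient conditions also for orders varying from point to point, for equations imposed on an arbitrary set, and for the one-sided, difference quotient and averaged forms of the derivative. In every form, the points where some derivative of non-integer order is finite and non-zero make up a countable set. Earlier results bounded only the measure or the Hausdorff dimension of such sets. As applications, we describe the functions whose local fractional derivative exists everywhere at a critical order below one, in terms of that order and the value taken, and we show that the local fractional diffusion equation has no pointwise solution among probability densities.
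\end{abstract}
\vskip 1cm

\section{Introduction}
The scaling exponent of an irregular function is a local quantity, while the classical fractional derivatives~\cite{SKM} depend on the function over a whole interval. To reconcile the two, Kolwankar and Gangal~\cite{KG1,KG2} introduced the \emph{local fractional derivative} (LFD) $\D^q$. Equations containing it were later proposed for diffusion in fractal time~\cite{KG3} and for strain in disordered media~\cite{CC}. The review~\cite{K} raises two basic questions. For which $g$ can $\D^qf=g$ be solved? Can a nowhere differentiable function possess an LFD at its critical order? On the first question, the review rules out non-zero continuous $g$ and proposes indicator functions of Cantor sets and white noise as admissible right hand sides.

Several other necessary conditions are known. Cresson~\cite{Cr} also excluded continuous right hand sides. Chen, Yan and Zhang~\cite{CYZ} proved that if a function is H\"older continuous of order $q<1$ and its LFD of order $q$ exists almost everywhere, then this LFD vanishes almost everywhere; see also~\cite{AC,CS}. For the difference quotient form of the derivative, Prodanov~\cite{Pr} showed that the set where it is non-zero is totally disconnected. The strongest bound known to us is due to Cont and Jin~\cite{CJ}: the Hausdorff dimension of this set is at most the fractional part of the order. Related estimates for H\"older functions are in~\cite{MN}. None of these conditions is sufficient, and none excludes a Cantor set whose dimension equals the order.

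Here we give conditions which are both necessary and sufficient. We first replace the dimension bound by countability, for all non-integer orders at once (Theorem~\ref{th:count}). The main results are Theorems~\ref{th:main} and~\ref{th:one}, which characterize the solvable equations. The second question is answered by Theorem~\ref{th:crit}.

\section{Definitions}
Throughout, $f:\R\to\R$ is continuous, orders are positive non-integers, and a derivative is said to exist only if it is \emph{finite}. Countable sets may be finite or empty. We write $q=N+\sigma$, with $N\geq0$ an integer and $0<\sigma<1$, and
\[
I^pu(h)=\frac1{\Gamma(p)}\int_0^h(h-t)^{p-1}u(t)\,dt\qquad(p>0).
\]
Recall that $I^pI^{p'}=I^{p+p'}$. If $f$ is $N$ times differentiable at $x$, put
\[
\varphi_\pm(h)=f(x\pm h)-\sum_{j=0}^N\frac{f^{(j)}(x)}{j!}(\pm h)^j,\qquad h\geq0 .
\]

\begin{Def}[\cite{KG1,KG2}]\label{def:kg}
The right and left LFD of order $q$ are
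\[
\D^q_\pm f(x)=\lim_{h\downarrow0}\Big(\frac{d}{dh}\Big)^{N+1}I^{1-\sigma}\varphi_\pm(h),
\]
where the derivative has to exist for all small $h>0$. If the two are equal, their common value is the LFD $\D^qf(x)$.
\end{Def}

Some authors reverse the sign of the left derivative. We shall prescribe the two sides separately, so both conventions are covered. Some also ask only that the Riemann--Liouville derivative exist almost everywhere, with absolute continuity~\cite{CS}. With the limit taken as an essential limit, this amounts to the following.

\begin{Def}
We write $\Dw^q_\pm f(x)=A$ if $\varphi_\pm=I^qF$ on some interval $[0,\delta)$, where $F$ is bounded and measurable and $F(h)\to A$ as $h\downarrow0$.
\end{Def}

\begin{Def}
We write $\T^q_\pm f(x)=A$ if, for some polynomial $P$ of degree at most $N$,
\begin{equation}\label{eq:taylor}
f(x\pm h)=P(h)+\frac{A}{\Gamma(q+1)}h^q+o(h^q),\qquad h\downarrow0 .
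\end{equation}
For $q<1$ we also put $\M^q_\pm f(x)=\lim_{h\downarrow0}h^{-1}I^{1-q}\varphi_\pm(h)$.
\end{Def}

For $q<1$, and up to normalization, $\T^q_\pm$ is the difference quotient derivative or fractional velocity of~\cite{AC,Pr}, and $\M^q_\pm$ is the averaged quotient of~\cite{CYZ}.

\section{Local fractional Taylor expansion}
The four derivatives are ordered by strength. This is essentially known~\cite{KG1,CYZ,AC,CJ}, and we include the proof for completeness.

\begin{lem}\label{lem:chain}
In the list $\D^q_\pm f(x)$, $\Dw^q_\pm f(x)$, $\T^q_\pm f(x)$ and (for $q<1$) $\M^q_\pm f(x)$, the existence of one term implies that of the next, with the same value. If $\M^q_\pm f(x)=A$ and $\Phi'=f$, then $\T^{1+q}_\pm\Phi(x)=\pm A$.
\end{lem}
\begin{pf}
Let $\D^q_\pm f(x)=A$, $G=I^{1-\sigma}\varphi_\pm$ and $F=G^{(N+1)}$. As $F$ is bounded near $0$, the function $G^{(N)}$ is Lipschitz there. So $G-I^{N+1}F$ is a polynomial of degree at most $N$. It vanishes, because $\varphi_\pm$, and hence $G$, is $o(h^N)$. Applying $I^\sigma$ and differentiating once gives $\varphi_\pm=I^qF$.

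If $F(h)\to A$, then $I^qF(h)=Ah^q/\Gamma(q+1)+o(h^q)$, which is~(\ref{eq:taylor}). For $q<1$ this yields $I^{1-q}\varphi_\pm(h)=Ah+o(h)$. Finally, applying $I^q$ to the last relation gives
\[
\pm\big(\Phi(x\pm h)-\Phi(x)\big)-f(x)h=\frac{Ah^{1+q}}{\Gamma(q+2)}+o(h^{1+q}).
\]
\end{pf}

We shall read off the coefficient in~(\ref{eq:taylor}) from the differences
\[
\Delta^m_ru(z)=\sum_{j=0}^m(-1)^{m-j}\binom mj u(z+jr),
\]
which annihilate polynomials of degree below $m$. If $\T^p_\pm f(y)=B$ and $m>p$, then for each integer $k\geq0$
\begin{equation}\label{eq:diff}
\Delta^m_{\pm r}f(y\pm kr)=r^p\big(B\,w_{p,m}(k)+o(1)\big),\qquad r\downarrow0 .
\end{equation}
Here $w_{p,m}(k)$ is $\Delta^m_1$ applied to $t^p/\Gamma(p+1)$ at $t=k$, that is,
\begin{equation}\label{eq:w}
w_{p,m}(k)=\frac{p(p-1)\cdots(p-m+1)}{\Gamma(p+1)}\int_{[0,1]^m}(k+s_1+\dots+s_m)^{p-m}\,ds .
\end{equation}
The case $k=0$ follows from that of real $k>0$ by monotone convergence. Since $p$ is not an integer, $w_{p,m}(k)\neq0$.

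\section{Local fractional differentiability}
We now bound the set on which a derivative of non-integer order can be non-zero. The idea is to compute one quantity from two different base points. It goes back to classical countability theorems such as Bagemihl's theorem on ambiguous points~\cite{Ba}.

\begin{The}\label{th:count}
There are only countably many $x$ such that, for some non-integer $q=q(x)>0$, one of $\D^q_\pm f(x)$, $\Dw^q_\pm f(x)$, $\T^q_\pm f(x)$, $\M^q_\pm f(x)$ exists and is non-zero.
\end{The}
\begin{pf}
By Lemma~\ref{lem:chain} and reflection, it is enough to treat $\T_+$. Let $\T^q_+f(x)\neq0$, $m=N+1$ and $w=w_{q,m}$. By~(\ref{eq:w}), the ratios $w(k+1)/w(k)$ lie in $(0,1)$ and tend to $1$. So there are an integer $k\geq2$ and rationals $a,b$ with
\[
0<\frac{w(2)}{w(1)}<a<b<\frac{w(k+1)}{w(k)} .
\]
By~(\ref{eq:diff}) there is a rational $\delta>0$ such that, for all $0<r\leq\delta$,
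\begin{equation}\label{eq:three}
\begin{split}
|\Delta^m_rf(x+r)|&\geq r^m,\\
|\Delta^m_rf(x+2r)|&\leq a\,|\Delta^m_rf(x+r)|,\\
|\Delta^m_rf(x+(k+1)r)|&\geq b\,|\Delta^m_rf(x+kr)| .
\end{split}
\end{equation}
Suppose that $x$ and $y$ satisfy~(\ref{eq:three}) with the same $(m,k,a,b,\delta)$, and that $0<y-x\leq\delta$. Take $r=(y-x)/(k-1)$, so that $x+kr=y+r$. The third inequality at $x$ and the second at $y$ give
\[
b\,|\Delta^m_rf(y+r)|\leq|\Delta^m_rf(y+2r)|\leq a\,|\Delta^m_rf(y+r)| .
\]
Thus $\Delta^m_rf(y+r)=0$, against the first inequality at $y$. Each of the countably many choices of parameters therefore accounts for a $\delta$-separated set of points.
\end{pf}

Example~\ref{ex:sep} will show that every countable set occurs. The same inequalities apply to the directional LFD~\cite{K} of a function of several variables. The cone argument below is standard; compare Del Nin's theorem on jump sets~\cite{DN}. No uniformity in the direction is assumed.

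\begin{The}
Let $f:\R^n\to\R$ be continuous, $n\geq2$. Let $Z_x$ be the set of unit vectors $v$ for which $t\mapsto f(x+tv)$ has at $t=0$ a non-zero derivative $\T^q_+$ of some non-integer order $q=q(x,v)$. Then $Z_x$ is meagre in the sphere for all $x$ outside a countable union of Lipschitz hypersurfaces.
\end{The}
\begin{pf}
For fixed $x$ and $(m,k,a,b,\delta)$, the directions along which~(\ref{eq:three}) holds form a closed set. These countably many sets cover $Z_x$. If $Z_x$ is not meagre, one of them contains an open spherical cap $\Omega$ from a fixed countable basis.

Consider the points $x$ with the same parameters and the same $\Omega$. By the preceding proof, no two of them differ by $tv$ with $v\in\Omega$ and $0<|t|\leq\delta$. Any set of such points of diameter at most $\delta$ therefore lies on a Lipschitz graph over the hyperplane orthogonal to the centre of $\Omega$.
\end{pf}

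The function $|x_1|^q$ shows that hypersurfaces are needed.

\section{Properties of LFD}
The existence of $\D^q_+f(x)$ restricts the derivatives of $f$ at all nearby points on the right. The next lemma makes this precise. Its mirror image holds for left derivatives. The proof of (b) adapts the classical estimate for truncated Marchaud derivatives~\cite[\S6]{SKM}.

\begin{lem}\label{lem:key}
Suppose that $\Dw^q_+f(x)$ exists. There is $\delta>0$ such that the following hold for $y\in(x,x+\delta)$, whenever the derivatives at $y$ exist.
\begin{itemize}
\item[(a)] $\T^p_\pm f(y)=0$ for $p<q$.
\item[(b)] $\T^q_-f(y)=0$.
\item[(c)] $\T^q_+f(y)\to0$ as $y\downarrow x$.
\item[(d)] If $\D^q_+f(x)$ exists, then $\T^q_+f(y)=0$.
\end{itemize}
If $q<1$, then $f$ is also H\"older continuous of order $q$ on $[x,x+\delta)$.
\end{lem}
\begin{pf}
Write $\varphi_+=I^qF$ on $[0,\delta)$, with $F(0+)=A$, and extend $F$ by zero outside $(0,\delta)$. Put $m=N+1$, $K(u)=u_+^{q-1}/\Gamma(q)$ and $\kappa_\pm=\Delta^m_{\pm1}K$. For $y=x+\eta$ and small $r>0$, a change of variable gives
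\begin{equation}\label{eq:H}
r^{-q}\Delta^m_{\pm r}f(y)=H_\pm(r):=\int_\R F(\eta-ru)\kappa_\pm(u)\,du .
\end{equation}
The kernels are locally integrable, vanish for $u<-m$, and are $O(u^{\sigma-2})$ as $u\to\infty$. Their primitives $\Delta^m_{\pm1}[u_+^q]/\Gamma(q+1)$ are $O(u^{\sigma-1})$. Hence
\[
\kappa_\pm\in L^1(\R),\qquad\int_\R\kappa_\pm=0 .
\]
By~(\ref{eq:diff}), if $\T^q_\pm f(y)$ exists, then $H_\pm(r)\to w_{q,m}(0)\T^q_\pm f(y)$ as $r\downarrow0$.

(a) Since $|H_\pm|\leq\|F\|_\infty\|\kappa_\pm\|_1$, we have $\Delta^m_{\pm r}f(y)=o(r^p)$, and~(\ref{eq:diff}) applies. For $q<1$ the formula for $H_+$ holds whenever $0\leq\eta<\eta+r<\delta$, which gives the H\"older continuity.

(b) The kernel $\kappa_-$ vanishes for $u<0$. By Fubini's theorem and $\int\kappa_-=0$,
\[
\int_\epsilon^1H_-(r)\frac{dr}r=\int_0^\infty\kappa_-(u)\left(\int_{\epsilon u}^uF(\eta-t)\frac{dt}t-\int_\epsilon^1F(\eta-t)\frac{dt}t\right)du .
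\]
The bracket is at most $2\|F\|_\infty|\log u|$ in modulus, and $\kappa_-(u)\log u$ is integrable. So the left side stays bounded as $\epsilon\downarrow0$, and $H_-$ cannot have a non-zero limit.

(c) We may replace $F$ by $F-A$ in~(\ref{eq:H}). For $2\eta<\delta$ this gives
\[
\limsup_{r\downarrow0}|H_+(r)|\leq\|\kappa_+\|_1\sup_{(0,2\eta)}|F-A|,
\]
and the right side tends to $0$ with $\eta$.

(d) In this case we take the $F$ from the proof of Lemma~\ref{lem:chain}. It is bounded, and it is the derivative of the Lipschitz function $G^{(N)}$ at every $\eta\in(0,\delta)$. Hence $\int_a^bF(\eta-ru)\,du\to(b-a)F(\eta)$ for all $a<b$. Approximating $\kappa_+$ in $L^1$ by step functions, we get $H_+(r)\to F(\eta)\int\kappa_+=0$.
\end{pf}

To build solutions we need a class of functions with vanishing LFD which is closed under summation. For $p=N+\sigma$ and $u\in C^N(\R)$, let $\omega$ be the modulus of continuity of $u^{(N)}$ and put
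\[
\|u\|_p=\sum_{j=0}^N\sup|u^{(j)}|+\int_0^1\frac{\omega(t)}{t^{1+\sigma}}\,dt .
\]
This Besov norm satisfies $\|\sum u_n\|_p\leq\sum\|u_n\|_p$. If it is finite for $p$, it is finite for all smaller orders.

\begin{lem}\label{lem:dini}
If $f$ coincides near $x$ with a function $u$ such that $\|u\|_p<\infty$, then $\D^q_\pm f(x)=0$ for all non-integer $q\leq p$.
\end{lem}
\begin{pf}
We may assume $q=p$. Put $v=\varphi_\pm^{(N)}$, so that $v(0)=0$ and $(d/dh)^NI^{1-\sigma}\varphi_\pm=I^{1-\sigma}v$. For $\epsilon>0$, the derivative of $\int_0^hv(s)(h-s+\epsilon)^{-\sigma}ds$ is
\[
\frac{v(h)}{(h+\epsilon)^\sigma}+\sigma\int_0^h\frac{v(h)-v(h-t)}{(t+\epsilon)^{1+\sigma}}\,dt .
\]
As $\epsilon\downarrow0$, both the function and this derivative converge locally uniformly for small $h>0$. The result is Marchaud's formula~\cite[\S13]{SKM}. It shows that $I^{1-\sigma}v$ is differentiable and that
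\[
\Gamma(1-\sigma)\,|(I^{1-\sigma}v)'(h)|\leq\frac{\omega(h)}{h^\sigma}+\sigma\int_0^h\frac{\omega(t)}{t^{1+\sigma}}dt\leq C\int_0^{2h}\frac{\omega(t)}{t^{1+\sigma}}dt .
\]
The last integral tends to $0$ with $h$.
\end{pf}

\section{Local fractional differential equations}
We come to the main results. In this section $E\subset\R$ is an arbitrary set, and no regularity of the data is assumed. We fix a smooth function $\chi$ with compact support in $(-1,1)$ and $\chi=1$ near $0$.

\subsection{The two-sided equation}

\begin{The}\label{th:main}
Let $q:E\to(0,\infty)\setminus\mathbb N$ and $g_\pm:E\to\R$. Let $S$ be the set where $g_+\neq0$ or $g_-\neq0$. There is a continuous $f$ with
\begin{equation}\label{eq:lfde}
\D^{q(x)}_+f(x)=g_+(x),\qquad\D^{q(x)}_-f(x)=g_-(x)\qquad(x\in E)
\end{equation}
if and only if every $x\in E$ has a neighbourhood $L$ such that
\begin{equation}\label{eq:crit}
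q(y)>q(x)\quad\mbox{for all }y\in S\cap L,\ y\neq x .
\end{equation}
If $g_+$ and $g_-$ have the same zeros, the same criterion holds with $\Dw$ in place of $\D$.
\end{The}
\begin{pf}
\emph{Necessity.} Let $y\in E$ be close to $x$, with $y>x$ and $q(y)\leq q(x)$. By Lemma~\ref{lem:chain}, $g_\pm(y)=\T^{q(y)}_\pm f(y)$. Parts (a), (b) and (d) of Lemma~\ref{lem:key} give $g_\pm(y)=0$. For $\Dw$, parts (a) and (b) still give $g_-(y)=0$, which is enough when the zeros agree. The case $y<x$ is symmetric.

\emph{Sufficiency.} We may take each $L$ to be an open interval with rational endpoints. Every point of $S$ is the unique minimum point of $q$ on some $S\cap L$. So $S$ is countable, say $S=\{x_n\}$. Write $q_n=q(x_n)$ and, for $0<r_n\leq1$,
\begin{equation}\label{eq:cusp}
f_n(t)=\chi\Big(\frac{t-x_n}{r_n}\Big)\frac{g_+(x_n)(t-x_n)_+^{q_n}+g_-(x_n)(x_n-t)_+^{q_n}}{\Gamma(q_n+1)} .
\end{equation}
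This function is smooth off $x_n$, and $\D^{q_n}_\pm f_n(x_n)=g_\pm(x_n)$. If $p=N+\sigma<q_n$, choose $\beta\in(\sigma,1)$ with $N+\beta<q_n$. Then $f_n^{(N)}$ is H\"older of order $\beta$, and scaling gives
\[
\|f_n\|_p=O(r_n^{q_n-N-\beta})\to0\qquad\mbox{as }r_n\to0 .
\]

Although $q$ may take uncountably many values, only countably many of these norms have to be controlled. For a rational interval $L$ let $p_L=\inf\{q_n:x_n\in L\}$, with $\inf\emptyset=\infty$. Let $p_1,p_2,\dots$ list the finite positive non-integers among the rationals, the $q_n$ and the $p_L$. Take $r_n\leq2^{-n}$ so small that
\begin{equation}\label{eq:small}
\sup|f_n|\leq2^{-n},\qquad\|f_n\|_{p_j}\leq2^{-n}\quad\mbox{for all }j\leq n\mbox{ with }p_j<q_n .
\end{equation}
Then $f=\sum f_n$ is continuous.

Fix $x\in E$ and a rational interval $L\ni x$ as in~(\ref{eq:crit}). There is $j$ such that
\[
q(x)\leq p_j<q_n\qquad\mbox{for all }x_n\in L\setminus\{x\}.
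\]
Indeed, if $x\in S$ or $q(x)=p_L$, we can take $p_j=q(x)$. Otherwise $q(x)<p_L$, and a non-integer rational between them will do. By~(\ref{eq:small}), the sum of the $f_n$ with $x_n\in L\setminus\{x\}$ has finite norm $\|\cdot\|_{p_j}$. Since $r_n\to0$, the sum of those with $x_n\notin L$ reduces near $x$ to finitely many smooth terms. By Lemma~\ref{lem:dini}, neither sum contributes to $\D^{q(x)}_\pm f(x)$. Only the term with $x_n=x$ remains, if there is one, and~(\ref{eq:lfde}) follows.
\end{pf}

For $E=\R$, constant order and $g_+=g_-$, we obtain the answer to the first question of~\cite{K}.

\begin{Cor}\label{cor:const}
Let $q>0$ be a non-integer. The equation $\D^qf=g$ has a continuous solution on $\R$ if and only if every bounded interval contains only finitely many points where $g\neq0$.
\end{Cor}

\subsection{One-sided equations and Taylor coefficients}
When only one side is prescribed, the different derivatives lead to different classes of right hand sides.

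\begin{The}\label{th:one}
Let $q>0$ be a non-integer and $g:E\to\R$. The following criteria hold for the existence of a continuous $f$ satisfying the stated equation on $E$.
\begin{itemize}
\item[(i)] $\D^q_+f=g$ is solvable if and only if, for each $x\in E$, there is $\delta>0$ with $g=0$ on $E\cap(x,x+\delta)$.
\item[(ii)] $\Dw^q_+f=g$ is solvable if and only if, for each $x\in E$ and $\epsilon>0$, there is $\delta>0$ with $|g|\leq\epsilon$ on $E\cap(x,x+\delta)$.
\item[(iii)] $\T^q_+f=g$ is solvable if and only if each set $S_k=\{x\in E:|g(x)|\geq1/k\}$, $k=1,2,\dots$, is countable and is a $G_\delta$ set relative to $E$. The solution can then be chosen with $\T^q_-f=0$ on $E$. For $q<1$, the same criterion holds for $\M^q_+f=g$.
\end{itemize}
\end{The}
\begin{pf}
\emph{Necessity.} For (i) and (ii), use parts (d) and (c) of Lemma~\ref{lem:key}. In (iii), countability is Theorem~\ref{th:count}. By~(\ref{eq:diff}), $g$ is the pointwise limit on $E$ of the continuous functions $g_n=n^q\Delta^{N+1}_{1/n}f/w_{q,N+1}(0)$. Hence
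\[
S_k=E\cap\bigcap_{j\geq1}\bigcup_{n\geq j}\{|g_n|>1/k-1/j\}
\]
is a relative $G_\delta$ set. For $\M^q_+$, apply this to a primitive of $f$, with order $1+q$.

\emph{The construction.} In each case $S=\{g\neq0\}$ is countable. In (i) and (ii) this is because every point of $S_k$ is isolated from the right in $S_k$. Write $S=\{x_n\}$ and $c_n=g(x_n)$, and put
\[
\psi(t)=\frac{\chi(t)\,t_+^q}{\Gamma(q+1)},\qquad f_n(t)=c_nr_n^q\,\psi\Big(\frac{t-x_n}{r_n}\Big),\qquad f=\sum_nf_n .
\]
We choose positive numbers $d_1,r_1,d_2,r_2,\dots$ in this order. The $d_n$ decrease, $d_n\leq2^{-n}$, and $J_n=[x_n-d_n,x_n+d_n]$ contains none of $x_1,\dots,x_{n-1}$. Further smallness conditions on $d_n$ are given below. After $d_n$ we choose $r_n$ with
\begin{equation}\label{eq:rn}
r_n\leq d_n/2,\qquad|c_n|(r_n/d_n)^\sigma\leq2^{-n}.
\end{equation}
Constants $C$ will depend only on $q$ and $\chi$. For $j\leq N$ we have
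\begin{equation}\label{eq:CN}
\sup|f_n^{(j)}|\leq C2^{-n}d_n^\sigma,
\end{equation}
so the series converges in $C^N$. Let $R_n(x,h)$ be $f_n(x+h)$ minus the Taylor polynomial of $f_n$ of degree $N$ at $x$. The corresponding remainder of $f$ is $\sum_nR_n(x,h)$.

\emph{Sufficiency in (i).} Require $g=0$ on $E\cap(x_n,x_n+d_n]$. The intervals $[x_n,x_n+d_n]$ are then disjoint. Let $x\in E$ and let $\delta$ be as in (i). On $[x,x+\delta)$, the function $f$ is either zero or equal to the single $f_n$ with $x\in[x_n,x_n+d_n]$. If $x=x_n$, then $\D^q_+f(x)=c_n$. Otherwise $g(x)=0$ and $f$ agrees just to the right of $x$ with a smooth function, so $\D^q_+f(x)=0$.

\emph{Sufficiency in (ii).} Require $|g|\leq2^{-n}$ on $E\cap(x_n,x_n+d_n]$. For $z\in\R$ let
\[
\Lambda(z)=\{n:x_n<z\leq x_n+d_n\}.
\]
If $n<l$ both belong to $\Lambda(z)$, then $x_n\notin J_l$ forces $x_n<x_l<z\leq x_n+d_n$, and so $|c_l|\leq2^{-n}$. Thus any subset $\Lambda\subset\Lambda(z)$ with least element $\nu$ satisfies
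\begin{equation}\label{eq:chain}
\sum_{n\in\Lambda}|c_n|\leq|c_\nu|+2^{1-\nu}.
\end{equation}

Fix $x\in E$. As $f_n^{(N)}$ is absolutely continuous, we have $R_n(x,\cdot)=I^qF_n$ for $h\geq0$, where $F_n=I^{1-\sigma}[f_n^{(N+1)}(x+\cdot)]$. The bound $|f_n^{(N+1)}(t)|\leq C|c_n|(t-x_n)_+^{\sigma-1}$ gives $|F_n|\leq C|c_n|$. For $x_n\geq x$ we have, more precisely,
\[
F_n(h)=c_n\Psi\Big(\frac{x+h-x_n}{r_n}\Big),\qquad\Psi=I^{1-\sigma}\psi^{(N+1)} .
\]
Here $\Psi(t)=0$ for $t\leq0$, $\Psi(t)=1$ for small $t>0$, and $|\Psi(t)|\leq Ct^{-\sigma}$ for $t\geq2$. We split the indices into three groups.

If $x_n=x$, then $F_n(h)=g(x)$ for small $h>0$.

If $x_n<x$, then $F_n(0+)=0$, and $F_n\equiv0$ unless $n\in\Lambda(x)$. By~(\ref{eq:chain}) and dominated convergence, the sum of these $|F_n(h)|$ tends to $0$.

If $x_n>x$, then $F_n(h)=0$ unless $x_n\in(x,x+h)$. The least such index $\nu(h)$ tends to infinity as $h\downarrow0$. For those $n$ which lie in $\Lambda(x+h)$ we use~(\ref{eq:chain}). For the others $x+h-x_n>d_n$, so $|F_n(h)|\leq C2^{-n}$ by~(\ref{eq:rn}). The total is at most
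\[
C\sup_{E\cap(x,x+h)}|g|+C2^{-\nu(h)},
\]
which tends to $0$.

So $\sum|F_n|$ is bounded near $0$, and $F=\sum F_n$ tends to $g(x)$. Termwise integration gives $\varphi_+=I^qF$, as required.

\emph{Sufficiency in (iii).} Write $S_k=E\cap\bigcap_nU_{k,n}$, with $U_{k,n}$ open and decreasing in $n$. Require $J_n\subset U_{k,n}$ for every $k\leq n$ with $x_n\in S_k$. Require also
\begin{equation}\label{eq:earlier}
\sum_{l<n}|R_l(x,h)|\leq2^{-n}|h|^q\qquad(x\in J_n,\ |h|\leq d_n).
\end{equation}
This is possible because $f_1,\dots,f_{n-1}$ are smooth near $x_n$ and $q<N+1$.

Since $\psi^{(N)}$ is H\"older of order $\sigma$, we always have
\begin{equation}\label{eq:always}
|R_n(x,h)|\leq C|c_n||h|^q .
\end{equation}
Fix $x\in E$ and let $h\neq0$ have either sign. Call $n$ \emph{active} if $x\in J_n$ and $|h|\leq d_n$. For inactive $n$,
\begin{equation}\label{eq:inactive}
|R_n(x,h)|\leq C2^{-n}|h|^q .
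\end{equation}
Indeed, for $|h|\geq d_n/2$ this follows from~(\ref{eq:CN}). If $|h|<d_n/2$, then $x\notin J_n$ and $R_n(x,h)=0$.

Each term with $x_n\neq x$ is $o(|h|^q)$. By~(\ref{eq:inactive}) and dominated convergence, so is the sum of the inactive ones among them. Suppose that $x$ lies in only finitely many $J_n$, as every point of $S$ does. Then the sum of all terms with $x_n\neq x$ is $o(|h|^q)$, and we get $\T^q_+f(x)=g(x)$ and $\T^q_-f(x)=0$.

Suppose now that $x$ lies in infinitely many $J_n$, so that $g(x)=0$. For each $k$ we have $x\notin U_{k,n}$ when $n$ is large, and then $x\in J_n$ implies $x_n\notin S_k$. Hence $c_n\to0$ along the indices with $x\in J_n$. The largest active index $n(h)$ tends to infinity as $h\to0$. By~(\ref{eq:earlier}) and~(\ref{eq:always}), the active terms contribute at most
\[
\big(2^{-n(h)}+C|c_{n(h)}|\big)|h|^q=o(|h|^q).
\]
So $\T^q_\pm f(x)=0$. By Lemma~\ref{lem:chain}, the same $f$ serves for $\M^q_+$.
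\end{pf}

Adding a reflected solution, we see that the pair $\T^q_\pm f=g_\pm$ is solvable exactly when each of $g_\pm$ satisfies (iii). For $E=\R$ the condition has a simpler form. A subset of $\R$ is a countable $G_\delta$ set if and only if it is \emph{scattered}, meaning that each of its non-empty subsets has an isolated point~\cite{Ku}. So (iii) says that every set $\{|g|\geq1/k\}$ is scattered.

\begin{Ex}\label{ex:sep}
{\rm Let $E=\R$, and let $g=0$ except at the points named. The function $g(-1/n)=1$ satisfies (i) but not the condition of Corollary~\ref{cor:const}. The function $g(1/n)=1/n$ satisfies (ii) but not (i), and $g(1/n)=1$ satisfies (iii) but not (ii). The indicator function of $\mathbb Q$ fails (iii). For any countable set $\{x_n\}$, the function $g(x_n)=2^{-n}$ satisfies (ii). So Theorem~\ref{th:count} is best possible.}
\end{Ex}

\section{Applications}

\subsection{LFD at the critical order}
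We consider orders below one and, following~\cite{KG1,K}, define the critical order by
\[
q_c(x)=\sup\{p\in(0,1):\D^pf(x)\mbox{ exists}\}.
\]
Its relation to the local H\"older exponent is studied in~\cite{KLV}, and functions with prescribed local H\"older exponents are constructed in~\cite{SLV}. The review~\cite{K} records the suspicion that no nowhere differentiable function has an LFD at the critical order. Such functions do exist, and one can say exactly which orders and values occur.

\begin{The}\label{th:crit}
Let $q:\R\to(0,1)$ and $g:\R\to\R$. There is a continuous $f$ with
\[
q_c(x)=q(x)\quad\mbox{and}\quad\D^{q(x)}f(x)=g(x)\qquad\mbox{for all }x
\]
if and only if every $x$ has a neighbourhood in which $q(y)\geq q(x)$, the inequality being strict when $y\neq x$ and $g(y)\neq0$. In this case $f$ can be chosen nowhere differentiable.
\end{The}
\begin{pf}
\emph{Necessity.} By Lemma~\ref{lem:key} and its mirror image, $f$ is H\"older of order $q(x)$ near $x$. After multiplication by a cutoff, it has finite norm $\|\cdot\|_p$ for each $p<q(x)$. Lemma~\ref{lem:dini} gives $q_c(y)\geq q(x)$ for $y$ near $x$. Strictness comes from Theorem~\ref{th:main}.

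\emph{Sufficiency.} We add rapidly oscillating terms, in the manner of Weierstrass, to the solution from Theorem~\ref{th:main}. The sets $\{q\leq a\}$ are closed. Each value of $q$ is its minimum on some rational interval, so $q$ has countable range. List the pairs $(L_j,\tau_j)$ in which $L_j$ is a bounded open rational interval, $\tau_j$ is a value of $q$, and $q\geq\tau_j$ on $\overline{L}_j$. Each $x$ lies in some $L_j$ with $\tau_j=q(x)$.

Let $(a_k,b_k)$ run through the rational pairs $0<a<b<1$, each infinitely often, and let $C_k$ be the compact set $\{|x|\leq k:q(x)\leq a_k\}$. Call a continuous $u$ \emph{$k$-rough} at $x$ if
\[
|u(y)-u(x)|>|y-x|^{b_k}\quad\mbox{for some }y\mbox{ with }0<|y-x|<1/k .
\]
This condition is open in $x$. If it holds on a compact set, then by a finite covering it persists there under uniformly small perturbations of $u$.

Let $f_k$ be as in~(\ref{eq:cusp}) and~(\ref{eq:small}), with $g_\pm=g$; put $f_k=0$ once the points $x_k$ are exhausted. The radii $r_k$ may still be decreased freely. We choose successively $r_k$, smooth compactly supported functions $s_k$, and numbers $\epsilon_{k+1}\in(0,\epsilon_k/2]$, starting from $\epsilon_1=1$, so that:
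\begin{itemize}
\item[(1)] $\sup|f_k|\leq\epsilon_k$ and $\sup|s_k|\leq\epsilon_k$;
\item[(2)] for each $j\leq k$, either $s_k=0$ on $L_j$ or $\|s_k\|_{\tau_j}\leq2^{-k}$;
\item[(3)] every continuous function within $4\epsilon_{k+1}$ of $u_k=\sum_{n\leq k}(f_n+s_n)$ is $k$-rough on $C_k$.
\end{itemize}

At stage $k$, fix $r_k$ to satisfy (1) and put $u=u_{k-1}+f_k$, where $u_0=0$. This function is smooth off $x_1,\dots,x_k$. It is $k$-rough at those of these points which lie in $C_k$, since it has there a non-zero cusp of order at most $a_k<b_k$. Hence it is $k$-rough on the closure of a bounded open set $V$ containing them, and it is smooth near the compact set $C_k\setminus V$.

The intervals $\overline L_j$ with $j\leq k$ and $\tau_j>a_k$ miss $C_k$. Choose a smooth compactly supported $\zeta$ which vanishes on them and equals $1$ near $C_k$. Fix $c\in(a_k,b_k)$ and put
\[
s_k(t)=\lambda^{-c}\zeta(t)\sin\lambda t .
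\]
For $\tau\leq a_k$ we have $\|s_k\|_\tau=O(\lambda^{\tau-c})$. So for large $\lambda$, conditions (1) and (2) hold and $u_k=u+s_k$ is $k$-rough on $\overline V$. For $x\in C_k\setminus V$ there is $y$ with $|y-x|\leq2\pi/\lambda$ and $|s_k(y)-s_k(x)|\geq\lambda^{-c}$. Then, for large $\lambda$ and uniformly in such $x$,
\[
|u_k(y)-u_k(x)|\geq\lambda^{-c}-O(\lambda^{-1})>(2\pi/\lambda)^{b_k}.
\]
Thus $u_k$ is $k$-rough on $C_k$, and (3) holds for small $\epsilon_{k+1}$.

Let $f=\sum(f_k+s_k)$. Given $x$, choose $L_j\ni x$ with $\tau_j=q(x)$. By (2), $\sum s_k$ agrees on $L_j$ with a function of finite norm $\|\cdot\|_{q(x)}$. Lemma~\ref{lem:dini} and the proof of Theorem~\ref{th:main} give $\D^{q(x)}f(x)=g(x)$.

By (1) and (3), $f$ is $k$-rough on $C_k$ for every $k$. Given $p>q(x)$, use a pair with $q(x)\leq a<b<p$ to see that
\[
\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|^p}=\infty .
\]
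By Lemma~\ref{lem:chain}, $\D^pf(x)$ does not exist for $q(x)<p<1$. The case $p=1$ shows that $f'(x)$ does not exist.
\end{pf}

For instance, for each $\alpha\in(0,1)$ there is a nowhere differentiable function with $q_c\equiv\alpha$ whose LFD of order $\alpha$ exists everywhere and takes arbitrarily prescribed values on $\mathbb Z$. A weaker form of the suspicion is nevertheless true: in Theorem~\ref{th:crit} the set $\{g\neq0\}$ is countable and nowhere dense. Indeed, the level sets of $q$ are countably many $F_\sigma$ sets. By Baire's theorem every interval has an open subinterval on which $q$ is constant, and there $\{g\neq0\}$ is locally finite.

\subsection{Cantor sets and the local fractional diffusion equation}
Let $0<\alpha<1$. By Theorem~\ref{th:count}, the equation $\D^\alpha f=1_C$ has no solution for any Cantor set $C$, whatever its dimension. This remains true if the equation is imposed only on $C$, from one side, and in any of our four senses. The same applies to every right hand side which is non-zero at uncountably many points, however it oscillates. In particular, a strain $\D^\alpha u$ as in~\cite{CC} cannot be finite and non-zero throughout a Cantor set. For the diffusion equation of~\cite{KG3,K} we obtain the following.

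\begin{Prop}
Let $C\subset\R$ be uncountable. Let $W(x,t)$ be continuous in $t$ and, for $t\in C$, twice continuously differentiable in $x$. Suppose that
\[
\D^\alpha_tW(x,t)=\frac{\Gamma(\alpha+1)}4\,1_C(t)\,\frac{\partial^2W}{\partial x^2}(x,t)\qquad(x\in\R,\ t\in C),
\]
with the time derivative taken in any of the senses of Section~2. Then $W(\cdot,t)$ is affine for all but countably many $t\in C$. In particular, it cannot be a probability density on $\R$ for every $t\in C$.
\end{Prop}
\begin{pf}
Apply Theorem~\ref{th:count} to $W(x,\cdot)$ for each rational $x$. Outside one countable set of $t\in C$, the derivative $\partial_x^2W(x,t)$ vanishes for all rational $x$, and by continuity for all $x$.
\end{pf}

The staircase functions and Gaussian densities obtained in~\cite{KG3,K} from generalized Riemann sums are therefore not pointwise solutions of these equations. Our results do not concern derivatives taken with respect to the staircase function itself, as in~\cite{PG}.

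\section{Conclusions}
We have solved the existence problem for the basic local fractional differential equation. At a constant non-integer order, the original LFD admits exactly the right hand sides which vanish off a locally finite set. The weakest forms considered admit exactly those for which all the sets $\{|g|\geq1/k\}$ are scattered. Neither criterion depends on the order. The LFD can exist everywhere at the critical order of a nowhere differentiable function, but its non-zero values always lie on a countable set. Of the two directions proposed in~\cite{K}, working with the LFD at the critical order or modifying its definition, models with sources spread over Cantor sets require the second.

\end{document}
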